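\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\hk}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Remark}{\vskip 2mm \noindent {\em Remark.} }

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\vspace{.2cm}\noindent{\em Proof:}}{\hfill$\Box$\vspace{.2cm}}

\begin{document}
\begin{center}
{\Large\bf An elementary proof of the eigenmode expansion for damped waves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

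\vspace*{6mm}
\noindent
{\bf Abstract}: Hitrik proved that under the geometric control condition, the
damped wave propagator on a compact manifold is a finite sum of eigenmodes up
to an exponentially small error. We give a short proof, with the same decay
rate and with the error measured in the energy norm. It uses no microlocal
analysis, no Fourier transform and no high frequency resolvent estimate. The
solution is differentiated $N$ times along geodesics. For large $N$ the
resulting function on the unit sphere bundle has a small transversal gradient,
and a weighted energy identity applies to it as it does in dimension one.

\vspace*{6mm}
\section{Introduction and statement of results}

The aim of this paper is to prove the expansion theorem of~\cite{Hitrik} for
damped waves by integration by parts. We first describe the setting.

Throughout, $M$ is a smooth compact connected Riemannian manifold without
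boundary, of dimension $n\geq 2$, and $0\leq a\in C^{\infty}(M)$,
$a\not\equiv 0$. The damped wave equation is
\begin{equation}
\label{eq:wave}
(\partial_t^2-\Delta+2a(x)\partial_t)u=0.
\end{equation}
With $D_t=-i\partial_t$, the pair $(u,D_tu)$ evolves in the energy space
$\cH=H^1\times L^2$ under
$$
\cU(t)=e^{it\cA},\qquad
\cA=\begin{pmatrix} 0 & 1\\ -\Delta & 2ia\end{pmatrix},\qquad
D(\cA)=H^2\times H^1.
$$
The propagator $U(t):L^2\to H^1$ sends $f$ to the first component of
$\cU(t)(0,f)$. The spectrum of $\cA$ consists of isolated eigenvalues, the
eigenfrequencies. We write $\Pi_{\tau}$ for the spectral projection at an
eigenfrequency $\tau$, and $E_{\tau}$ for its range.

Let $\varphi_s$ be the geodesic flow on the unit tangent bundle $SM$, and set
$$
\hk{a}_T=\frac1T\int_0^T a\circ\varphi_s\,ds,\qquad A(T)=\min_{SM}\,\hk{a}_T.
$$
As $TA(T)$ is nonnegative and superadditive,
$$
A(\infty):=\lim_{T\to\infty}A(T)=\sup_{T>0}A(T).
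$$
(The flow in~\cite{Hitrik} has speed two, which gives the same $A(\infty)$.)
The geometric control condition asks that, for some $T_0>0$, every geodesic of
length $T_0$ pass through $\{a>0\}$.

We prove the two theorems below, numbered as in~\cite{Hitrik}. The first is
due to Lebeau~\cite{Lebeau} and Sj\"ostrand~\cite{Sjostrand}, and here it comes
out of the proof of the second.

\begin{theo}
\label{th:finite}
Under the geometric control condition, $A(\infty)>0$, and if
$0<\eps<A(\infty)$, only finitely many eigenfrequencies satisfy
$\Im\tau\leq A(\infty)-\eps$.
\end{theo}

\begin{theo}
\label{th:main}
Let the geometric control condition hold, let $0<\eps<A(\infty)$, and suppose
that the line $\Im\tau=A(\infty)-\eps$ is free of eigenfrequencies. Then
$$
U(t)=\sum_{\tau\in\Spec(\cA),\ \Im\tau<A(\infty)-\eps}e^{it\tau}p_{\tau}(t)+E(t),
\qquad t\geq 0.
$$
Each $p_{\tau}$ is a polynomial whose coefficients belong to $\cL(L^2,H^s)$
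for all $s\in\mathbb R$, and for some $C=C(\eps)$,
\begin{equation}
\label{eq:rem}
\norm{E(t)}_{\cL(L^2,H^1)}\leq Ce^{-(A(\infty)-\eps)t}.
\end{equation}
The term $\tau=0$ is given by $p_0(t)f=i\int f\,dx\big/\int 2a\,dx$.
\end{theo}

\Remark In~\cite{Hitrik} the bound (\ref{eq:rem}) is stated in the weaker norm
of $\cL(L^2,L^2)$. The other results of that paper, on elliptic closed
geodesics and on Zoll manifolds, do not assume geometric control and are not
treated here.

\vskip 2mm
We know of two earlier routes to Theorem~\ref{th:main}, and both are
microlocal. In~\cite{Hitrik}, a resolvent bound in a strip is derived from a
semiclassical pseudodifferential conjugation, G\aa rding's inequality and
elliptic estimates. It is then turned into time decay by a Fourier transform
argument of Morawetz. The second and shorter route is to show that
$\cU(t)=\cO(e^{-\beta t})$ modulo compact operators, for every
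$\beta<A(\infty)$, and to conclude by spectral theory. This bound comes either
from the Egorov type theorem of Rauch and Taylor~\cite{RT} together with norm
estimates for pseudodifferential operators, or from the propagation of
microlocal defect measures, as in Lebeau~\cite{Lebeau}. See also Koch and
Tataru~\cite{KT}, the survey~\cite{Nonnenmacher}, and the later
treatments~\cite{Klein} and~\cite{KK}.

We follow the outline of the second route. What is new, as far as we know, is
that the bound modulo compact operators is obtained by a direct computation,
with no microlocal theorem behind it. Let $X$ be the generator of $\varphi_s$,
and lift a solution $u$ to the function $v=X^Nu$ on $SM$. For a plane wave
$e^{ix\cdot\xi}$ we have $|v(x,\omega)|=|\omega\cdot\xi|^N$, which for large
$N$ is concentrated near $\omega=\pm\xi/|\xi|$. This suggests that the
gradient of $v$ in $x$ is almost parallel to $\omega$, and the divergence
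theorem on the sphere shows that this is so in the $L^2$ sense. One can then
use d'Alembert's factorization $(\partial_t+a+X)(\partial_t+a-X)$ and an
ordinary weighted energy identity. Apart from this, the proof needs only the
Ricci identity, the well-posedness of (\ref{eq:wave}), elliptic regularity for
$\Delta$, and the spectral theory of a compact resolvent.

Several ingredients are borrowed. Our weight is the averaging function
of~\cite{Sjostrand}, also used in~\cite{Hitrik}, but we multiply by it instead
of quantizing it. Multipliers built from functions on phase space go back to
Morawetz, Ralston and Strauss~\cite{MRS}. Integration by parts on $SM$ is a
standard tool of tensor tomography~\cite{Sharafutdinov}, and
Proposition~\ref{pr:conc} is in the spirit of the Pestov identity. In dimension
one, Coron~\cite{Coron} has constructed an explicit strict Lyapunov function,
and he asks for one in higher dimensions. The functional (\ref{eq:Q}) below is
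explicit, but it decays only up to lower order terms.

Section 2 sets up the calculus on $SM$ and proves that the transversal
gradient of $X^Nu$ is small. Section 3 contains the energy estimate and
deduces both theorems from it.

\section{Preliminaries}

For integers $k\geq0$ put $\cH^k=H^{k+1}\times H^k$, where
$\norm{u}_{H^k}^2=\sum_{j\leq k}\norm{\nabla^ju}_{L^2}^2$. Since the damping is
a bounded perturbation of the free wave generator, $\cU(t)$ is a strongly
continuous group on each $\cH^k$. Inverting $\cA+i$ reduces to inverting the
positive elliptic operator $-\Delta+2a+1$. Hence
\begin{equation}
\label{eq:K}
K=(\cA+i)^{-1}:\cH^k\to\cH^{k+1}\quad\mbox{is an isomorphism for each }k\geq 0.
\end{equation}
It commutes with $\cU(t)$ and is compact on $\cH=\cH^0$. In particular each
$E_{\tau}$ is finite dimensional; see~\cite[Chapter III, \S6]{Kato}. Its
elements are smooth, because $KE_{\tau}=E_{\tau}$.

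\vskip 2mm
We turn to the sphere bundle. Its points are written $(x,\omega)$, and
$\norm{\cdot}$ and $(\cdot\,,\cdot)$ without subscripts refer to
$L^2(SM,d\omega\,dx)$. All functions in this section are smooth and real. If
$F(x,\omega)$ is a scalar, or a tensor at $x$, let $\nabla F$ be its covariant
derivative in $x$, taken with $\omega$ moving by parallel transport. Thus
$\nabla\omega=0$, and $X=\omega\cdot\nabla$ generates $\varphi_s$. For
$V(x,\omega)\in T_xM$ let $\dv V$ be the trace of $\nabla V$. For scalar $F$ set
$$
\Delta F=\dv\nabla F,\qquad \nabla^{\perp}F=\nabla F-(XF)\omega,\qquad
\Delta^{\perp}F=\dv\nabla^{\perp}F=\Delta F-X^2F.
$$
On functions of $x$ alone, $\nabla$ and $\Delta$ have their usual meaning.
Parallel transport preserves $d\omega$, so $\dv$ commutes with integration in
$\omega$. The divergence theorem on $M$ therefore gives
\begin{equation}
\label{eq:ibp}
\int_{SM}\dv V=0,\qquad \int_{SM}XF=\int_{SM}\dv(F\omega)=0.
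\end{equation}

If $u\in C^{\infty}(M)$, then $\nabla^jX^ku$ is the tensor $\nabla^{j+k}u$ with
$\omega$ inserted in its last $k$ arguments. Curvature will enter only through
the following consequence of the Ricci identity.

\begin{quote}
(R) \ Permuting the arguments of $\nabla^mu$ changes it by a differential
operator of order at most $m-2$ applied to $u$.
\end{quote}

\noindent
A homogeneous polynomial vanishing on the unit sphere is zero, so the
$L^2(S^{n-1})$ norm is a norm on the finite dimensional space of symmetric
$k$-tensors. Applying this to the symmetrization of $\nabla^ku(x)$ and using
(R), we get
\begin{equation}
\label{eq:coer}
\norm{u}_{H^k}\leq C_k\left(\norm{X^ku}+\norm{u}_{H^{k-1}}\right),\qquad k\geq1.
\end{equation}

The next identity supplies the small parameter of the proof.

\begin{prop}
\label{pr:conc}
Let $N\geq1$, $u\in C^{\infty}(M)$ and $v=X^Nu$. Then
\begin{equation}
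\label{eq:conc}
(2N+1)\norm{\nabla^{\perp}v}^2=(n-1)\norm{Xv}^2
+\cO_N\left(\norm{u}_{H^{N+1}}\norm{u}_{H^N}\right).
\end{equation}
\end{prop}

\begin{proof}
Fix $x$ and an orthonormal basis of $T_xM$. Every vector field $V(\omega)$ on
$T_xM$ satisfies
\begin{equation}
\label{eq:sphere}
(n-1)\int_{|\omega|=1}\omega\cdot V\,d\omega=
\int_{|\omega|=1}\sum_{j,k}(\delta_{jk}-\omega_j\omega_k)\,
\partial_{\omega_j}V_k\,d\omega.
\end{equation}
Indeed, for $V$ tangent to the sphere this is the divergence theorem there, and
for $V=f(\omega)\omega$ both integrands reduce to $(n-1)f$.

Take $V=(Xv)\nabla v$, which is a polynomial in $\omega$, and put $y=X^{N-1}u$.
By (R), up to terms with at most $N-1$ derivatives of $u$,
$$
\partial_{\omega_j}(Xv)=(N+1)\nabla_jv,\qquad
\partial_{\omega_j}(\nabla_kv)=N\nabla_j\nabla_ky.
$$
Inserting this in (\ref{eq:sphere}) and integrating in $x$, we find, with an
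error as in (\ref{eq:conc}),
$$
(n-1)\norm{Xv}^2=(N+1)\norm{\nabla^{\perp}v}^2+N(Xv,\Delta^{\perp}y).
$$
By (R) again, $X\Delta^{\perp}y-\Delta^{\perp}v$ contains at most $N$
derivatives of $u$. Hence (\ref{eq:ibp}) gives, up to
$\cO_N(\norm{u}_{H^N}^2)$,
$$
(Xv,\Delta^{\perp}y)=-(v,X\Delta^{\perp}y)=-(v,\Delta^{\perp}v)
=\norm{\nabla^{\perp}v}^2,
$$
and (\ref{eq:conc}) follows.
\end{proof}

\section{Proof of Theorems 1.1 and 1.2}

Under geometric control, $\hk{a}_{T_0}$ is continuous and positive on the
compact set $SM$, so $A(\infty)\geq A(T_0)>0$. The rest depends on the following
form of Lebeau's high frequency inequality~\cite{Lebeau}, which we prove
directly.

\begin{prop}
\label{pr:hf}
Let $0<\beta<A(\infty)$. There is a constant $B$, and for each $t\geq0$ a
constant $B_t$, such that
\begin{equation}
\label{eq:hf}
\norm{\cU(t)\phi}_{\cH}\leq Be^{-\beta t}\norm{\phi}_{\cH}+B_t\norm{K\phi}_{\cH},
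\qquad \phi\in\cH.
\end{equation}
\end{prop}

\begin{proof}
Choose $T$ with $A(T)>\beta$, and define smooth functions on $SM$ by
$$
g=-\int_0^T\left(1-\frac sT\right)a\circ\varphi_s\,ds,\qquad b=e^{2g}.
$$
Integration by parts in $s$ gives $Xg=a-\hk{a}_T$, and therefore
\begin{equation}
\label{eq:b}
ab-\tfrac12Xb=\hk{a}_T\,b\geq A(T)\,b.
\end{equation}

Let $u$ be a real smooth solution of (\ref{eq:wave}), and write
$e_k(t)=\norm{u}_{H^{k+1}}^2+\norm{\partial_tu}_{H^k}^2$. With $N\geq1$ to be
chosen, put
$$
v=X^Nu,\qquad w=(\partial_t+a-X)v,\qquad z=\nabla^{\perp}v.
$$
We have $(\partial_t+a+X)(\partial_t+a-X)=(\partial_t+a)^2-X^2+(Xa)$ and
$\dv z=\Delta v-X^2v$. Together with (\ref{eq:wave}), this gives the system
\begin{equation}
\label{eq:sys}
(\partial_t+a+X)w=\dv z+r_1,\qquad (\partial_t+a-X)z=\nabla^{\perp}w+r_2,
\end{equation}
where
\begin{align*}
r_1&=[X^N,\Delta]u-2[X^N,a]\partial_tu+(a^2+Xa)v,\\
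r_2&=[\nabla^{\perp},X]v-v\nabla^{\perp}a.
\end{align*}
By (R) and Leibniz' rule, $r_1$ and $r_2$ contain at most $N$ derivatives of $u$
and at most $N-1$ derivatives of $\partial_tu$. Thus
$\norm{r_1}+\norm{r_2}=\cO_N(\sqrt{e_{N-1}})$, while
$\norm{w}+\norm{z}=\cO_N(\sqrt{e_N})$.

Consider the weighted energy
\begin{equation}
\label{eq:Q}
Q(t)=\frac12\int_{SM}b\,(w^2+|z|^2).
\end{equation}
Multiply the equations (\ref{eq:sys}) by $bw$ and $bz$ respectively, and add.
Since $z\perp\omega$, we have $w\dv z+z\cdot\nabla^{\perp}w=\dv(wz)$, and
(\ref{eq:ibp}) yields
$$
Q'=-\int_{SM}\Big((ab-\tfrac12Xb)\,w^2+(ab+\tfrac12Xb)\,|z|^2
+w\,z\cdot\nabla b\Big)+\cO_N(\sqrt{e_Ne_{N-1}}).
$$
By (\ref{eq:b}) and Young's inequality for the mixed term,
\begin{equation}
\label{eq:dQ}
Q'+2\beta Q\leq-2\delta\norm{w}^2+C_0\norm{z}^2+\cO_N(\sqrt{e_Ne_{N-1}}).
\end{equation}
Here $\delta=\frac14(A(T)-\beta)\min b>0$, and $C_0>0$ depends only on $a$,
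$b$, $\beta$ and $\delta$. In particular {\em neither $\delta$ nor $C_0$
depends on $N$}.

The functions $(\partial_t+a)v$ and $Xv$ have opposite parities in $\omega$, so
$$
\norm{w}^2=\norm{X^N\partial_tu+av}^2+\norm{X^{N+1}u}^2.
$$
Proposition~\ref{pr:conc} and (\ref{eq:coer}) therefore give, respectively,
\begin{equation}
\label{eq:two}
\norm{z}^2\leq\frac{n-1}{2N+1}\norm{w}^2+\cO_N(\sqrt{e_Ne_{N-1}}),\qquad
e_N\leq C_N\left(\norm{w}^2+e_{N-1}\right).
\end{equation}
Now fix $N$ so large that $C_0(n-1)\leq\delta(2N+1)$. From (\ref{eq:dQ}) and
(\ref{eq:two}),
$$
Q'+2\beta Q\leq-\delta\norm{w}^2
+C\left(\norm{w}+\sqrt{e_{N-1}}\right)\sqrt{e_{N-1}}\leq C'e_{N-1}.
$$
We integrate this inequality, using $Q\leq Ce_N$ at time $0$ and
$e_N\leq C(Q+e_{N-1})$ at time $t$. Since the group is locally bounded on
$\cH^{N-1}$, the result is
$$
e_N(t)\leq Ce^{-2\beta t}e_N(0)+C(t)\,e_{N-1}(0),
$$
with $C$ independent of $t$. This extends to complex solutions by adding the
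estimates for the real and imaginary parts, and to all data in $\cH^N$ by
density. Apply it to the data $K^N\phi$. By (\ref{eq:K}), the quantities
$e_N(t)$, $e_N(0)$ and $e_{N-1}(0)$ are then comparable to
$\norm{\cU(t)\phi}_{\cH}^2$, $\norm{\phi}_{\cH}^2$ and $\norm{K\phi}_{\cH}^2$,
with constants independent of $t$. This proves (\ref{eq:hf}).
\end{proof}

It remains to pass from (\ref{eq:hf}) to the expansion. Inequalities of this
kind are a classical source of quasi-compactness; see~\cite{Hennion}. As $K$
commutes with $\cU(t)$, a change of norm suffices here.

Put $\gamma=A(\infty)-\eps$ and take $\beta\in(\gamma,A(\infty))$. Choose first
$t_0>0$ and then $R>0$ so large that
$$
Be^{-\beta t_0}+B_{t_0}/R<e^{-\gamma t_0}.
$$
Let $\Pi$ be the sum of the finitely many $\Pi_{\tau}$ with $|\tau+i|\leq R$.
The space $\ker\Pi$ is invariant under $K$ and $\cU(t)$. The nonzero spectrum of
$K$ on it consists of the points $(\tau+i)^{-1}$ with $\tau\in\Spec(\cA)$ and
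$|\tau+i|>R$, so the spectral radius there is less than $1/R$. Consequently
$$
\tnorm{\phi}=\sum_{k=0}^{\infty}R^k\norm{K^k\phi}_{\cH}
$$
is an equivalent norm on $\ker\Pi$, and $\tnorm{K\phi}\leq\tnorm{\phi}/R$.
Applying (\ref{eq:hf}) to each $R^kK^k\phi$ and summing, we obtain
\begin{equation}
\label{eq:contr}
\tnorm{\cU(t_0)\phi}\leq\left(Be^{-\beta t_0}+B_{t_0}/R\right)\tnorm{\phi}
<e^{-\gamma t_0}\tnorm{\phi},\qquad 0\neq\phi\in\ker\Pi.
\end{equation}
An eigenvector of $\cA$ with $|\tau+i|>R$ lies in $\ker\Pi$, and then
(\ref{eq:contr}) forces $\Im\tau>\gamma$. So all eigenfrequencies with
$\Im\tau\leq\gamma$ lie in the disc $|\tau+i|\leq R$, which proves
Theorem~\ref{th:finite}.

Iterating (\ref{eq:contr}), and using that $\cU(t)$ is bounded for
$0\leq t\leq t_0$, we get $\cU(t)(1-\Pi)=\cO(e^{-\gamma t})$ in $\cL(\cH,\cH)$.
On $E_{\tau}$ the operator $\cA-\tau$ is nilpotent, so
$$
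\cU(t)\Pi_{\tau}=e^{it\tau}P_{\tau}(t),\qquad
P_{\tau}(t)=\sum_{0\leq j<\dim E_{\tau}}\frac{(it)^j}{j!}(\cA-\tau)^j\Pi_{\tau}.
$$
The coefficients of $P_{\tau}$ map $\cH$ boundedly into the finite dimensional
space $E_{\tau}\subset C^{\infty}\times C^{\infty}$. The finitely many terms of
$\cU(t)\Pi$ with $\Im\tau>\gamma$ are $\cO(e^{-\gamma t})$, and by hypothesis
there are none with $\Im\tau=\gamma$. Hence
$$
\cU(t)=\sum_{\tau\in\Spec(\cA),\ \Im\tau<\gamma}e^{it\tau}P_{\tau}(t)
+\cO(e^{-\gamma t})\qquad\mbox{in }\cL(\cH,\cH),\quad t\geq0.
$$
Applying this to $(0,f)$ and taking the first component gives the expansion of
$U(t)$, with the bound (\ref{eq:rem}).

Finally we compute $p_0$. As $M$ is connected, $\ker\cA$ is spanned by $(1,0)$.
The functional
$$
\ell(u_0,u_1)=\int_M(2au_0+iu_1)\,dx
$$
satisfies $\ell\circ\cA=0$ and $\ell(1,0)=\int 2a\,dx\neq0$. Thus $(1,0)$ is not
in the range of $\cA$, so it spans $E_0$, and $P_0(t)=\Pi_0$. Integrating
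$\ell\circ(\tau-\cA)^{-1}=\ell/\tau$ around $\tau=0$ gives $\ell\circ\Pi_0=\ell$.
Therefore
$$
\Pi_0(0,f)=\frac{\ell(0,f)}{\ell(1,0)}\,(1,0)
=\frac{i\int f\,dx}{\int 2a\,dx}\,(1,0),
$$
and Theorem~\ref{th:main} is proved.

\end{document}
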